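\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\E}{{\rm E}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\boldmath\bf Complete $W$ boson polarization without neutrino
reconstruction, and gauge-Higgs anomalous couplings at the LHC}

\vskip 1cm
{\bf Abstract}
\end{center}

{\footnotesize
We show that the two-fold ambiguity in the neutrino momentum hides none of
the eight polarization parameters of an on-shell $W$ boson at a hadron
collider. Every angular asymmetry defined in the $W$ rest frame equals the
mean of an observable built from measured momenta alone, and the same
observable works for every production mechanism. We construct these
observables, give closed forms for the three parameters affected by the
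ambiguity, and prove that linear growth with the lepton pseudorapidity is
sufficient and, in general, necessary. If the pseudorapidity coverage is
limited, the rapidity dependence of the whole density matrix is still fixed
inside it, up to five constants. In $W^\pm H$ production the construction
gives the CP-odd $WWH$ coupling without input from parton distributions. We
also derive signal-only limits on the anomalous $WWH$ couplings from four
simple observables which need no neutrino solution.
}

\vskip 1cm
\noindent{\bf 1. Introduction}\\
The rates measured at the Large Hadron Collider (LHC) fix the overall
strength of the coupling of the Higgs boson $H$ to weak bosons. To fix its
tensor structure, and to look for CP violation beyond the standard model
(SM), one needs angular information. Associated $W^\pm H$ production is
well suited to this, since it isolates the $WWH$ vertex and the decay
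$W\to\ell\nu$ analyses the spin of the $W$.

Rao and Rindani \cite{RR} related the eight polarization parameters of the
$W$ in this process to eight leptonic asymmetries, and found sensitivities
of a few times $10^{-3}$ to the anomalous couplings. The density matrix was
also obtained by Nakamura \cite{Nakamura}. Later studies have used angular
moments \cite{Banerjee,Bishara}, QCD corrections \cite{Rossia} and
machine-learned optimal observables \cite{Barrue}. The CP-odd variable
$\cos\delta^+$ of \cite{Godbole}, weighted by the lepton charge
\cite{Barrue}, has been used by ATLAS \cite{ATLASWH}.

The asymmetries of \cite{RR} require the $W$ rest frame, and the limits
quoted there assume that it is known. In fact the mass-shell condition
leaves two solutions for the neutrino momentum. In the Collins-Soper frame
\cite{CS} they differ in the sign of the cosine of the lepton polar angle
\cite{Mirkes}, and three of the eight angular functions are odd in this
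sign. At high energy the corresponding moments cancel when the two
solutions are averaged \cite{Panico,Banerjee,Bishara}. A recent tomographic
study accordingly treats three parameters as impossible to constrain
\cite{Roberts}.

It is known that some of this information can be recovered.
Richter-Was and Was \cite{RichterWas} showed by simulation that a template
fit gives all the Drell-Yan angular coefficients of the $W$, and ATLAS has
carried out such a fit \cite{ATLASW}. Manca {\it et al.} \cite{Manca}
pointed out that the joint distribution of the lepton transverse momentum
and pseudorapidity separates the rapidity of the $W$ from its helicity, an
idea used in \cite{CMS,LHCb}. These fits determine finitely many parameters
and take the rest of the production process from simulation. Ai {\it et
al.} \cite{Ai} describe missing neutrinos as a coarse-grained measurement
and test its completeness through its null space, in a framework set up for
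pairs of spin-$\frac12$ particles.

These works are the closest to ours. We go beyond them by inverting the
ambiguity exactly, for a density matrix which is an arbitrary unknown
function of the $W$ momentum and of the rest of the event. No template and
no production model enter. We also find how large the inverting observables
must be, and compute the null space for a detector of finite coverage. To
our knowledge these results are new. We assume throughout an on-shell $W$
decaying into two massless leptons, and exactly measured transverse
momenta.

For the application to Higgs couplings we take the vertex for
$W^*(q,\nu)\to W(k,\mu)H$ as in \cite{RR}, with $m\equiv m_W$ and
$\epsilon_{0123}=-1$:
\begin{equation}\label{vertex}
\Gamma_{\mu\nu}=gm\left[g_{\mu\nu}
+\frac{b_W}{m^2}(q_\mu k_\nu-g_{\mu\nu}\,q\cdot k)
+\frac{\tilde b_W}{m^2}\epsilon_{\mu\nu\alpha\beta}q^\alpha k^\beta\right].
\end{equation}
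The complex couplings $b_W$ and $\tilde b_W$ are respectively even and odd
under CP.

\bigskip
\noindent{\bf 2. Amplitudes and density matrix}\\
We begin with a $W$ of charge $Q=\pm1$ produced in any process. Let $Y$ be
its rapidity and $k_T$ its transverse momentum, and put
\begin{equation}
\tau=k_T/m,\qquad \gamma=\sqrt{1+\tau^2},\qquad \beta=\tau/\gamma .
\end{equation}
The $z$ axis points along one fixed beam and the $x$ axis along $\vec k_T$.
We reach the rest frame by boosting first along $z$, to $Y=0$, and then
along $x$. This gives the Collins-Soper axes up to signs. If
$n=(x,y,z)$ is the unit vector along the charged lepton in the rest frame,
its momentum in the frame with $Y=0$ is
\begin{equation}\label{lepton}
\ell=\frac m2\,(\gamma+\tau x,\ \tau+\gamma x,\ y,\ z)
=\ell_T\,(\cosh\delta,\ \cos\phi,\ \sin\phi,\ \sinh\delta).
\end{equation}
Thus $x=(2\ell_x/m-\tau)/\gamma$ and $y=2\ell_y/m$ are fixed by transverse
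momenta. The lepton pseudorapidity in the laboratory is
\begin{equation}\label{eta}
\eta=Y+\delta,\qquad
\delta=\frac12\ln\frac{\gamma+\tau x+z}{\gamma+\tau x-z}.
\end{equation}
The two neutrino solutions are
\begin{equation}\label{twofold}
(Y,\,n)\quad\mbox{and}\quad(Y+2\delta,\,\bar n),\qquad \bar n=(x,y,-z).
\end{equation}
We write $X$ for $Q$, $\vec k_T$ and the momenta of all other detected
particles. We call an observable {\it visible} if it depends only on $x$,
$y$, $\eta$ and $X$.

Let $\av{\cdots}$ denote the uniform average over $n$. At fixed $Y$ and
$X$, the density matrix is described by a vector polarization $\vec P$ and
a traceless symmetric tensor $T_{ij}$. The decay distribution is
\begin{equation}\label{decay}
f(n)=1+\tfrac32\,Q\,\vec P\cdot n+\sqrt{\tfrac32}\;T_{ij}n_in_j ,
\qquad \av f=1 .
\end{equation}
This standard form uses only spin one and the $V-A$ decay, so it holds to
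all orders in QCD. It is a linear combination of the nine functions
\begin{equation}
\chi=(\chi_+;\chi_-)=(1,\,x,\,y,\,x^2,\,xy,\,y^2;\ z,\,xz,\,yz).
\end{equation}
The six functions $\chi_+$ are visible, and their means give $P_x$, $P_y$,
$T_{xy}$, $T_{xx}-T_{yy}$ and $T_{zz}$. The difficulty lies with $P_z$,
$T_{xz}$ and $T_{yz}$, which multiply $\chi_-$.

We shall need a second form of this nine-dimensional space. The components
of $(1,n)$ are linear in $\ell$, so any combination $v\cdot\chi$ is a
quadratic form in $\ell$. By eqn.~(\ref{lepton}),
\begin{equation}\label{expo}
v\cdot\chi(n)=\ell_T^2\sum_{j,l}c_{jl}\,e^{j\delta+il\phi},
\end{equation}
where $j=0,\pm2$ for $l=0$; $j=\pm1$ for $l=\pm1$; and $j=0$ for $l=\pm2$.
Away from the two points with $\ell_T=0$, which both have $y=0$, the pair
$(\delta,\phi)$ is a smooth coordinate system on the sphere. The
reflection $n\to\bar n$ reverses $\delta$ and preserves $\phi$ and
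$\ell_T$.

We now specialize to $q\bar q'\to WH$ at leading order. Let $\xi=\pm1$ be
the direction of the quark along $z$. In the frame with $Y=0$ the quark
current is proportional to $J=(0,1,-i\xi,0)$, and
\begin{equation}
k=m(\gamma,\tau,0,0),\qquad q=m(C,0,0,-S).
\end{equation}
Let $E_W$, $mp$ and $\theta$ be the energy, momentum and polar angle of
the $W$ in the partonic centre-of-mass frame. With
$t=\sqrt{\hat s}\,E_W/m^2$ and $K=\sqrt{\hat s}\,p/m$,
\begin{equation}\label{cm}
\tau=p\sin\theta,\qquad \gamma C=t,\qquad \gamma S=K\cos\theta .
\end{equation}
The linear polarization vectors along our rest-frame axes are
$\varepsilon_x=(\tau,\gamma,0,0)$, $\varepsilon_y=(0,0,1,0)$ and
$\varepsilon_z=(0,0,0,1)$. The amplitudes
$\psi_i=-\varepsilon_i^\mu\Gamma_{\mu\nu}J^\nu/(gm)$ are
\begin{align}
\vec\psi={}&(\gamma,-i\xi,0)+(b_WC+i\xi\tilde b_WS)\,(-1,i\xi\gamma,0)
\nonumber\\
&+(b_WS+i\xi\tilde b_WC)\,(0,0,\tau).
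\end{align}
The density matrix is proportional to $\psi_i\psi_j^*$, and the
unnormalized decay distribution is
$F=|\vec\psi|^2-|n\cdot\vec\psi|^2+iQ\,n\cdot(\vec\psi\times\vec\psi^*)$.
To first order,
\begin{equation}
F=F_0+F_1\,\re b_W+F_2\,\im b_W+F_3\,\re\tilde b_W+F_4\,\im\tilde b_W,
\end{equation}
where
\begin{align}
F_0&=\gamma^2(1-x^2)+1-y^2-2Q\xi\gamma z,\label{F0}\\
F_1&=2C\left[Q\xi(1+\gamma^2)z-\gamma(1+z^2)\right]+2S\tau x(Q\xi-\gamma z),\\
F_2&=2\xi C\tau^2xy-2S\tau y(Q\gamma-\xi z),\\
F_3&=2S\tau^2xy-2C\tau y(Q\xi\gamma-z),\\
F_4&=2S\left[\xi\gamma(1+z^2)-Q(1+\gamma^2)z\right]-2C\tau x(Q-\xi\gamma z).
\label{F4}
\end{align}

The mean of an observable $O$ over events is
$\E[O]=\overline{\av{OF}}\big/\overline{\av F}$. The bar is an average
over $\hat s$, $\xi$, $\cos\theta$ and the rapidity $Y_{WH}$ of the pair,
weighted by the parton luminosity and the factors left out of $\vec\psi$.
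In this average $\cos\theta$ is uniform and independent of the other
variables, and $\hat s$ is distributed like the SM cross section for
transverse $W$ bosons. In $pp$ collisions the weight is invariant under
$(\xi,Y_{WH})\to(-\xi,-Y_{WH})$.

\bigskip
\noindent{\bf 3. Leptonic observables}\\
We first obtain the three missing parameters in closed form, for any
production process. Consider
\begin{equation}
g_1=5y^3-3y,\qquad g_2=x(5y^2-1),\qquad g_3=35y^4-30y^2+3 .
\end{equation}
These are spherical harmonics of degrees 3, 3 and 4, so $\av{g_if}=0$ for
every polarization. The unknown $Y$ therefore drops out of the mean of the
visible quantity $\eta g_i=(Y+\delta)g_i$. Since $\delta$ is odd in $z$,
only the odd part of $f$ remains:
\begin{equation}\label{odd}
\av{\eta\,g_if}=\av{g_i\,z\delta\,(a_0+a_1x+a_2y)},
\end{equation}
with $a_0=\frac32QP_z$, $a_1=\sqrt6\,T_{xz}$ and $a_2=\sqrt6\,T_{yz}$.

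The integrals $I_{ab}=\gamma\av{z\delta\,x^ay^b}$ are elementary. By
eqn.~(\ref{eta}), $2\delta=\ln(1+n\cdot e_+)-\ln(1+n\cdot e_-)$, with unit
vectors $e_\pm=(\beta,0,\pm1/\gamma)$. The Laplacian on the sphere of
$\ln(1+n\cdot e)$ is $-1$ plus a point source of strength $4\pi$ at
$n=-e$. Hence
$\av{\delta\,\nabla^2\Phi}=\frac12[\Phi(-e_+)-\Phi(-e_-)]$ for smooth
$\Phi$. The choice $\Phi=zx^ay^b$ gives
\begin{equation}
(a+b+1)(a+b+2)I_{ab}=a(a-1)I_{a-2,b}+b(b-1)I_{a,b-2}+(-\beta)^a\delta_{b0},
\end{equation}
where $\delta_{b0}$ is the Kronecker symbol. It follows that
\begin{gather}
I_{00}=\frac12,\quad I_{10}=-\frac\beta6,\quad
I_{20}=\frac{1+\beta^2}{12},\quad I_{02}=\frac1{12},\nonumber\\
I_{12}=-\frac\beta{60},\quad I_{22}=\frac{2+\beta^2}{180},\quad
I_{04}=\frac1{30},\quad I_{14}=-\frac\beta{210}.
\end{gather}
Eqn.~(\ref{odd}) becomes
\begin{gather}
\gamma\av{\eta g_1f}=-\frac{a_2}{12},\qquad
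\gamma\av{\eta g_3f}=\frac{a_0-\beta a_1}{6},\nonumber\\
\gamma\av{\eta g_2f}=\frac{3\beta a_0-(1+2\beta^2)a_1}{36}.
\end{gather}
This system can be solved for all $\beta<1$, with the result
\begin{align}
\sqrt6\,T_{yz}&=\E\left[-12\gamma\,\eta\,g_1\right],\label{Tyz}\\
\sqrt6\,T_{xz}&=\E\left[18\gamma^3\eta\,(\beta g_3-2g_2)\right],\\
\tfrac32QP_z&=\E\left[6\gamma\,\eta\,g_3
+18\beta\gamma^3\eta\,(\beta g_3-2g_2)\right].\label{Pz}
\end{align}
These identities hold at each $Y$ and $X$, and so also for the mean
polarizations of any sample selected by cuts on $X$. One may replace $\eta$
by $\eta-Y_0(X)$, where $Y_0$ could be the Higgs rapidity $Y_H$.

Eqns.~(\ref{Tyz})--(\ref{Pz}) use all decay angles and do not resolve $Y$.
More is needed for the asymmetries of \cite{RR}, whose axes themselves
depend on $Y$. Each of those asymmetries is the mean of a function
$A(Y,n,X)$ taking the values $\pm1$. We say that a visible observable $O$
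{\it reproduces} $A$ if
\begin{equation}\label{repro}
\av{O\chi}=\av{A\chi}\qquad\mbox{for every $Y$.}
\end{equation}
Then $\E[O]=\E[A]$, however the rate and the polarization depend on $Y$.
We work at fixed $X$ and suppress it. Our main result is the following.

\medskip
\noindent{\bf Result 1.} {\it Let $U$ be any non-empty open subset of the
disc $x^2+y^2<1$. There is a constant $C_0(\tau,U)$ such that, for any
$Y_0$, every measurable $A(Y,n)$ with $|A|\le1$ is reproduced by a visible
observable $O$ which vanishes for $(x,y)\notin U$ and satisfies}
\begin{equation}\label{bound}
|O|\le C_0\,(1+|\eta-Y_0|).
\end{equation}

The set $U$ allows for cuts on the lepton transverse momentum, the missing
transverse momentum and the transverse mass. To prove the result, choose a
smooth function $w(x,y)\ge0$, not identically zero, whose support is a
compact subset of $U$ avoiding the line $y=0$. On this support $\delta$ is
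bounded. For a nine-component function $u(Y)$, put
\begin{equation}\label{ansatz}
O=w\,\big[\,u(Y)\cdot\chi(n)+u(Y+2\delta)\cdot\chi(\bar n)\,\big].
\end{equation}
This is symmetric in the two solutions (\ref{twofold}), so it is visible.
With $h(Y)=\av{A\chi}$, condition (\ref{repro}) reads
\begin{equation}\label{conv}
G\,u(Y)+\int d\delta\;G_1(\delta)\,u(Y+2\delta)=h(Y).
\end{equation}
Here $G=\av{w\chi\chi^T}$ is positive definite. The matrix $G_1$ is the
integral of $w\chi(n)\chi(\bar n)^T$ over $\phi$, with the Jacobian of the
coordinates $(\delta,\phi)$. It is smooth and has compact support.

On functions proportional to $e^{i\omega Y}$, the left side of
eqn.~(\ref{conv}) acts as a matrix $L(\omega)$. Symmetrizing the integrand
under $n\to\bar n$, we find
\begin{gather}
L(\omega)=\av{w\,\chi(n)\,[\chi(n)+e^{2i\omega\delta}\chi(\bar n)]^T}
=2\av{w\,\pi_\omega^*\,\pi_\omega^T},\\
\pi_\omega=\tfrac12\left[e^{-i\omega\delta}\chi(n)
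+e^{i\omega\delta}\chi(\bar n)\right]
=(\chi_+\cos\omega\delta;\ -i\chi_-\sin\omega\delta).
\end{gather}
At $\omega=0$ the last three components vanish, which is the familiar loss
of three moments. We factor out this zero by writing
\begin{gather}
L=\Lambda^*M\Lambda,\qquad \Lambda={\rm diag}(1_6,\,-i\omega1_3),\qquad
M=2\av{w\,\tilde\pi_\omega\tilde\pi_\omega^T},\label{factor}\\
\tilde\pi_\omega=\left(\chi_+\cos\omega\delta;\
\chi_-\frac{\sin\omega\delta}{\omega}\right).
\end{gather}
The Gram matrix $M(\omega)$ is smooth on the whole real line.

The key point is that $M(\omega)$ is never singular. Suppose that it were
singular at some $\omega\ne0$. Then $v\cdot\pi_\omega=0$ on a rectangle in
$(\delta,\phi)$ for some $v\neq0$. By eqn.~(\ref{expo}),
\begin{equation}
\sum_{j,l}c_{jl}\,e^{il\phi}\cosh[(j-i\omega)\delta]=0
\end{equation}
there. For real $\omega\ne0$ the ten exponents $\pm(j-i\omega)$ are
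distinct, and distinct exponentials are linearly independent on any
interval. All $c_{jl}$ therefore vanish, contradicting $v\ne0$. At
$\omega=0$ the condition $v\cdot\tilde\pi_0=0$ reads
\begin{equation}
\sum_{j,l}c_{jl}\,e^{il\phi}\,(\cosh j\delta+\delta\sinh j\delta)=0 .
\end{equation}
The functions $1$, $\cosh\delta$, $\cosh2\delta$, $\delta\sinh\delta$ and
$\delta\sinh2\delta$ are linearly independent. So
$c_{jl}\pm c_{-j,l}=0$, and again $v=0$.

We can now solve eqn.~(\ref{conv}). Define
\begin{equation}
\hat B(\omega)=-\omega^2\left[L(\omega)^{-1}-G^{-1}\right].
\end{equation}
Since $\omega\Lambda^{-1}={\rm diag}(\omega1_6,\,i1_3)$,
eqn.~(\ref{factor}) shows that $\hat B$ extends smoothly to $\omega=0$ and
that the first six rows of $\hat B(0)$ vanish. At large $|\omega|$, $L-G$
and all its derivatives fall faster than any power, because $G_1$ is smooth
and compactly supported. The same is then true of $\hat B$. Hence
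$\hat B(\omega)=\int ds\,B(s)e^{-i\omega s}$, with $B$ smooth and rapidly
decreasing. It is real because $L(-\omega)=L(\omega)^*$. We take
\begin{gather}
u(Y)=G^{-1}h(Y)+\int ds\,B(s)\,h_2(Y-s),\label{solution}\\
h_2(Y)=\int_{Y_0}^Yds\,(Y-s)\,h(s).
\end{gather}
Since $h_2''=h$, the Fourier transforms, taken as tempered distributions,
satisfy $L\hat u=L(-\omega^2G^{-1}+\hat B)\hat h_2=-\omega^2\hat h_2=\hat
h$. The difference of the two sides of eqn.~(\ref{conv}) is continuous in
$Y$, so the equation holds at every $Y$.

It remains to prove the bound. Each component of $h$ is at most 1 in
modulus, so that, component by component,
\begin{equation}\label{incr}
|h_2(Y-s)-h_2(Y)|\le|s|\,(|Y-Y_0|+|s|).
\end{equation}
The first six rows of $B$ have zero integral. In those rows we may replace
$h_2(Y-s)$ in eqn.~(\ref{solution}) by $h_2(Y-s)-h_2(Y)$, so the first six
components of $u$ grow at most linearly in $|Y-Y_0|$. The last three enter
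eqn.~(\ref{ansatz}) only through $u(Y)-u(Y+2\delta)$, because $\chi_-$ is
odd. As $\delta$ is bounded, eqn.~(\ref{incr}) shows that this difference
also grows at most linearly. Finally,
$|Y-Y_0|\le|\eta-Y_0|+|\delta|$. This proves Result 1.

The matrices $G$ and $B$ depend only on $\tau$ and $w$. For fixed $w$ they
vary smoothly with $\tau$, and the estimates above are uniform on bounded
ranges of $\tau$. The observables therefore have finite variance at a
collider. No smoothness of $A$ was used, so $A$ may include a bin in $Y$ or
$\hat s$, however narrow, and no regularization is needed. Since $X$ may
contain the decay angles of another particle, Result 1 also covers the
joint $WZ$ density matrix, including the elements left unconstrained in
\cite{Roberts}.

The growth in eqn.~(\ref{bound}) cannot be removed.

\medskip
\noindent{\bf Result 2.} {\it If a visible observable reproduces
$A=\sgn z$ for all $|Y|\le R$, then $\sup|O|\ge\gamma R$.}
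\medskip

Indeed, $\av{Oz}=\av{|z|}=\frac12$ for these $Y$. Integrating over $Y$,
\begin{equation}
R=\av{z\int_{-R+\delta}^{R+\delta}d\eta\;O(x,y,\eta)}.
\end{equation}
The integral from $-R$ to $R$ depends only on $x$ and $y$, and does not
contribute. What remains are two intervals of length $|\delta|$. Since
$z\delta\ge0$, we get $R\le2\av{z\delta}\sup|O|=\sup|O|/\gamma$, as
claimed.

Any rule which picks a neutrino momentum and then evaluates the asymmetry
has $|O|\le1$. This includes a random choice, the smaller solution, the
boost criterion of \cite{Godbole} and a trained regression. Once
$\gamma R>1$, every such rule is biased for some production mechanism.

Result 1 requires leptons to be detected over the rapidity range of the
$W$, widened by the largest $|\delta|$ on the support of $w$. For a smaller
window we can say exactly what is lost.

\medskip
\noindent{\bf Result 3.} {\it Suppose that two production mechanisms give
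the same visible cross section at a given $X$, for $\eta$ in an open
interval ${\cal I}$ and for $(x,y)$ near some arc of the circle
$x^2+y^2=1$. Then, for $Y\in{\cal I}$, their cross sections differential
in $Y$ and $n$ differ by
\begin{equation}\label{kernel}
z\,(\alpha_1+\alpha_2x+\alpha_3y+\alpha_4E_\ell+\alpha_5\ell_z),
\end{equation}
where the $\alpha_i$ are constants, and $E_\ell$ and $\ell_z$ are the energy
and longitudinal momentum of the lepton in the laboratory.}
\medskip

The circle corresponds to transverse mass $m$, that is, to $\delta=0$.
Write the difference of the cross sections in the form (\ref{expo}), with
coefficients $c_{jl}(Y)$. We may take these to be smooth, since smoothing
in $Y$ preserves the hypothesis on a slightly smaller interval and the
conclusion survives the limit. The two solutions have equal Jacobians, so
for each $l$, for $\eta\in{\cal I}$ and small $\delta$,
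\begin{equation}
\sum_j\left[c_{jl}(\eta-\delta)\,e^{j\delta}
+c_{jl}(\eta+\delta)\,e^{-j\delta}\right]=0 .
\end{equation}
The even derivatives at $\delta=0$ give
$\sum_j(j-\partial_Y)^{2r}c_{jl}=0$ for $r=0,1,2$. This is a Vandermonde
system in commuting operators. Elimination, with
$(j-\partial_Y)^2-(j'-\partial_Y)^2=(j-j')(j+j'-2\partial_Y)$, gives
\begin{equation}
\prod_{j'\ne j}(j+j'-2\partial_Y)\;c_{jl}=0,
\end{equation}
where $j'$ runs over the values allowed for that $l$. For $l=\pm2$ the
coefficient vanishes. For $l=\pm1$ the two coefficients are constants. For
$l=0$, $c_{\pm2,0}$ is a combination of $1$ and $e^{\pm Y}$, and $c_{00}$
is a combination of $e^Y$ and $e^{-Y}$. The equation with $r=0$ then leaves
$\ell_T^2$ times a combination of
\begin{equation}
\sinh2\delta,\quad \sinh\delta\cos\phi,\quad \sinh\delta\sin\phi,\quad
e^{\pm(Y+\delta)}\sinh\delta .
\end{equation}
By eqn.~(\ref{lepton}) this is the form (\ref{kernel}), which proves
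Result 3.

Conversely, (\ref{kernel}) is $z$ times a visible function, and cancels
between the two solutions. A lower cut on $\ell_T$ bounds $|\delta|$, and
such a term can then be cut off in $Y$ beyond the reach of the window. All
five constants are in that case undetermined by the linear problem. They
are not lost with full coverage, because no non-zero function of the form
(\ref{kernel}) is integrable over all $Y$.

The odd moments have a direct use in $WH$ production. Let
$\zeta=\sgn Y_{WH}$, and note that $\overline{\zeta S\gamma\tau}=0$ by
eqn.~(\ref{cm}). To leading order in the couplings,
eqns.~(\ref{F0})--(\ref{F4}) give
\begin{equation}
\overline{\av{\zeta y\,F}}=-\tfrac23\,Q\,\overline{\zeta\xi t\tau}\;
\re\tilde b_W,\qquad
\overline{\av{\zeta C\tau z\,F}}=-\tfrac23\,Q\,\overline{\zeta\xi t\tau}.
\end{equation}
The common factor contains the energy spectrum and the probability of
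guessing the quark direction correctly. It is non-zero at the LHC (see
Table \ref{inputs}), and it cancels in the ratio:
\begin{equation}\label{selfcal}
\re\tilde b_W=\frac{\E[\zeta\,y]}{\E[\zeta\,C\tau z]},
\end{equation}
up to terms quadratic in the couplings. The denominator is one of the
moments affected by the ambiguity. Both functions are bounded in the
physical region, so Result 1 replaces them by visible observables. At
leading order in QCD, $\re\tilde b_W$ can thus be found without parton
distributions, even if the other three couplings are present.

\bigskip
\noindent{\bf 4. Numerical results}\\
Independence of the production model has a statistical cost. For an
unpolarized $W$ at $\tau=0$, the factors multiplying $\eta$ in
eqns.~(\ref{Tyz}) and (\ref{Pz}) have mean squares $576/7$ and $256$. The
corresponding rest-frame moments $15yz$ and $3z$ have $15$ and $3$. The
cost grows with $\gamma$.

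If one trusts the production model and varies one coupling at a time, as
in \cite{RR}, simpler visible observables suffice. For $\re b_W$,
$\im b_W$, $\re\tilde b_W$ and $\im\tilde b_W$ respectively, we take
\begin{equation}
O_1=x^2-y^2,\quad O_2=Qy\sgn(\eta-Y_H),\quad O_3=Qy\sgn Y_H,\quad O_4=Qx .
\end{equation}
These are of known types. $O_1$ is a Collins-Soper moment. Signed
azimuthal correlations and transverse-momentum differences like $O_2$ and
$O_4$ appear in \cite{HanLi}. Since $\cos\delta^+=y\sgn Y_{WH}$, $O_3$ is
the variable of \cite{Godbole,Barrue} with $Y_{WH}$ replaced by $Y_H$. We
now bound their sensitivities analytically.

With $N$ events, the 1-$\sigma$ limit from $O_j$ is
\begin{equation}
\frac{s_j}{|d_j|\sqrt N},
\end{equation}
where $s_j$ is the SM standard deviation of $O_j$ and $d_j$ is the
derivative of $\E[O_j]$ with respect to the coupling. For an asymmetry this
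is the criterion used in \cite{RR}. As there, we take cross sections of
720.2 fb for $W^+H$ and 471.8 fb for $W^-H$, a leptonic branching ratio of
21.34\%, full efficiency, and no cuts or backgrounds. We use $m_H=125$ GeV
and $m=80.4$ GeV.

The parton distributions enter through averages which can be read off from
the integrated helicity density matrices $\sigma(i,j)$ in Tables 1 and 2 of
\cite{RR}. They are listed in Table \ref{inputs}. All our numbers follow
from these by arithmetic; no simulation is involved.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Average & Expression & $W^+$ & $W^-$\\
\hline
$\overline{p^2}$ & $\sigma_{\rm SM}(0,0)/\sigma_T-1$ & 1.344 & 1.282\\
$\overline t$ & $|\partial\sigma(+,+)/\partial\re b_W|/(2\sigma_T)$
& 5.299 & 5.172\\
$\overline K$ & $|\partial\sigma(+,+)/\partial\im\tilde b_W|/(2\sigma_T)$
& 3.839 & 3.707\\
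$\overline{\zeta\xi tp}$ &
$8\sqrt2\,|\partial\sigma(+,0)/\partial\im\tilde b_W|/(3\pi\sigma_T)$
& 3.757 & 2.778\\
\hline
\end{tabular}
\caption{\label{inputs}Production averages obtained from \cite{RR}, with
$\sigma_T=\sigma_{\rm SM}(+,+)$.}
\end{table}

We have $\overline{\tau^2}=\frac23\overline{p^2}$, and the SM normalization
is $Z=\overline{\av{F_0}}=\frac23(2+\overline{\tau^2})$. From
eqn.~(\ref{F0}), the SM means of $O_2$, $O_3$ and $O_4$ vanish, and
\begin{gather}
\E[O_1]=-\frac{2\overline{\tau^2}}{15Z},\qquad
s_1^2=\frac8{35}-\E[O_1]^2,\nonumber\\
s_2^2=s_3^2=\frac{6+4\overline{\tau^2}}{15Z},\qquad
s_4^2=\frac{6+2\overline{\tau^2}}{15Z}.
\end{gather}
For $O_1$, the relations $\av{O_1F_1}=0$ and $\av{F_1}=-8t/3$ give
\begin{equation}
d_1=\frac{8\overline t}{3Z}\,\E[O_1].
\end{equation}

The observable $O_2$ is invariant under longitudinal boosts, so the terms
of $F_2$ odd in $\xi$ drop out. Put $v=Y-Y_H$ and
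$\mu_T^2=m_H^2/m^2+\tau^2$, so that $S=\mu_T\sinh v$. The signs of
$\eta-Y_H$ and $v$ differ when $-\delta\sgn v>|v|$. By
eqn.~(\ref{eta}) this region is a spherical cap whose axis lies in the $xz$
plane. The cosine $\kappa$ of its angular radius satisfies
\begin{equation}
\frac{\kappa}{\sqrt{1-\kappa^2}}=\gamma\sinh|v|=\frac{K|\cos\theta|}{\mu_T}.
\end{equation}
The cap contributes
$\frac14\int_\kappa^1(1-c^2)\,dc=(1-\kappa)^2(2+\kappa)/12$ to
$\av{y^2}=\frac13$. After averaging over $\xi$, therefore,
\begin{equation}
-\av{O_2F_2}=\frac23\,\tau\left[K|\cos\theta|
-\mu_T\;\kappa(1-\kappa)^{3/2}\,\frac{2+\kappa}{2\sqrt{1+\kappa}}\right].
\end{equation}
On $[0,1]$ we have $\kappa(1-\kappa)^{3/2}\le0.186$, and the last fraction
is at most $1.061$. Their product is below $1/5$. Also
$\overline{\tau K|\cos\theta|}=\overline{Kp}/3$, where
\begin{equation}
Kp=p^2\left(\sqrt{1+p^2}+\sqrt{m_H^2/m^2+p^2}\right)\equiv\varphi(p^2)
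\end{equation}
is convex in $p^2$. The Jensen and Cauchy-Schwarz inequalities give
\begin{equation}
|d_2|\ge\frac2{3Z}\left[\frac13\,\varphi\big(\overline{p^2}\big)
-\frac15\sqrt{\overline{\tau^2}\,\big(m_H^2/m^2+\overline{\tau^2}\big)}\right].
\end{equation}

For $O_3$ we have $\av{O_3F_3}=-\frac23\xi t\tau\sgn Y_H$, and so
\begin{equation}
|d_3|=\frac{\pi}{6Z}\,\overline{\zeta\xi tp}\;\varrho,\qquad
\varrho=\overline{\xi t\tau\sgn Y_H}\,\Big/\,\overline{\zeta\xi t\tau}.
\end{equation}
The ratio $\varrho$ compares two ways of guessing the quark direction. It
is not fixed by the tables of \cite{RR}, but it can be bounded in terms of
a rapidity width. At fixed $\hat s$, let $a(Y_{WH})$ be the joint
probability density for $\xi=+1$ minus that for $\xi=-1$. It is an odd
function. Suppose that $D=2\int_0^\infty a>0$ and that
$|a(Y_{WH})|\le D|Y_{WH}|/\Delta^2$. If $a$ rises linearly across a
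rapidity plateau, $\Delta$ is the half-width of the plateau. Using $Y_H$
lowers $D$ by $2\int_0^{Y^*}a\le DY^{*2}/\Delta^2$, where
$Y^*=|Y_H-Y_{WH}|\le{\rm artanh}|\cos\theta|$. The mean of
${\rm artanh}^2\cos\theta$ with weight $\sin\theta\,d\cos\theta$ is
$\pi^2/4-2$. Hence
\begin{equation}
\varrho\ge1-(\pi^2/4-2)/\Delta^2,
\end{equation}
where $1/\Delta^2$ is now averaged over $\hat s$ with the additional weight
$Dtp$. In particular $\varrho>0.87$ if $\Delta\ge1.9$. We have not
evaluated $\Delta$ for a set of parton distributions.

Finally, $\av{O_4F_4}=-\frac23C\tau$, and
\begin{equation}
C\tau=\frac{K\sin\theta}{\sqrt{1-(K/t)^2\cos^2\theta}}
\ge K\sin\theta\left(1+\frac{K^2\cos^2\theta}{2t^2}\right).
\end{equation}
Averaging, and using H\"older's inequality
$\overline{K^3/t^2}\ge\overline K^{\,3}/\,\overline t^{\,2}$, we obtain
\begin{equation}
|d_4|\ge\frac{\pi\overline K}{6Z}
\left(1+\frac{\overline K^{\,2}}{8\,\overline t^{\,2}}\right).
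\end{equation}
The resulting limits are given in Table \ref{limits}.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
& Coupling & $|d_j|$ & $s_j$ & Limit from $O_j$ & Best asymmetry \cite{RR}\\
&&&& (in $10^{-3}$) & (in $10^{-3}$)\\
\hline
$W^+$ & $\re b_W$ & 0.453 & 0.474 & 2.67 & 3.0\\
& $\im b_W$ & $\ge0.417$ & 0.575 & $\le3.52$ & 4.7\\
& $\re\tilde b_W$ & $1.019\,\varrho$ & 0.575 & $1.44/\varrho$ & 1.7\\
& $\im\tilde b_W$ & $\ge1.109$ & 0.519 & $\le1.20$ & 0.96\\
\hline
$W^-$ & $\re b_W$ & 0.434 & 0.474 & 3.44 & 3.9\\
& $\im b_W$ & $\ge0.396$ & 0.574 & $\le4.57$ & 7.9\\
& $\re\tilde b_W$ & $0.764\,\varrho$ & 0.574 & $2.37/\varrho$ & 2.7\\
& $\im\tilde b_W$ & $\ge1.085$ & 0.520 & $\le1.51$ & 1.2\\
\hline
\end{tabular}
\caption{\label{limits}Statistical 1-$\sigma$ limits for 1000 fb$^{-1}$.
For 500 fb$^{-1}$ they are larger by $\sqrt2$. The last column assumes that
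the true neutrino momentum is known; the $O_j$ do not.}
\end{table}

The limits on $\re b_W$ and $\im b_W$ are stronger than those from the best
asymmetries of \cite{RR}, although they use less information. For $\im b_W$
the gain is at least a factor of 1.3 for $W^+$ and 1.7 for $W^-$. The limit
on $\re\tilde b_W$ is stronger provided $\varrho>0.87$. For $\im\tilde b_W$
we do not reach the rest-frame figure, and our bound is about a quarter
weaker. The total rate remains statistically the best probe of $\re b_W$.

\bigskip
\noindent{\bf 5. Conclusions}\\
The neutrino ambiguity cannot be resolved event by event, but we have shown
that it can be removed exactly from every polarization measurement on a
sample of on-shell $W$ bosons. All eight asymmetries of \cite{RR}, and any
other bounded rest-frame observable, have visible counterparts with the
same mean for every production mechanism. Their linear growth with rapidity
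is of the best possible order, and no rule for choosing a neutrino solution
can replace them. A limited rapidity window leaves five constants
undetermined at each $X$, rather than three arbitrary functions of $Y$.

For $WH$ production this leads to eqn.~(\ref{selfcal}), which gives the
CP-odd coupling without parton distributions. Under the assumptions of
\cite{RR}, limits of a few times $10^{-3}$ on all four couplings are
attainable without the longitudinal momentum of the neutrino.

These limits are for the signal alone. They should not be compared with
those of \cite{Barrue,ATLASWH}, which include backgrounds and detector
effects, and we do not claim greater sensitivity than a likelihood analysis
within a given model. The $W$ width, photon radiation and the resolution of
the missing transverse momentum will correct our identities, and we have
not estimated these corrections. The weight $w$ is still free, and it could
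be used to reduce both these effects and the variance.

\end{document}
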